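# On determining a whole obstacle and its surface admittance from two electromagnetic pulses in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Maxwell system outside an unknown obstacle whose surface carries the Leontovich boundary condition with an unknown positive admittance. A current on a small ball emits a wave, and the electric field is recorded on that ball. We prove that two such records, taken for two independent directions of the current over a finite time interval, determine the entire obstacle and the entire admittance with logarithmic stability. The obstacle may have several components and parts hidden from the ball. The observation time depends on a priori smoothness bounds, but not on the size of the error. One record determines the visible part in the optimal time, and everything in infinite time.

AMS: 35R30, 35L50, 35Q61, 78A46

KEY WORDS: inverse obstacle scattering, Maxwell's equations, Leontovich boundary condition, surface admittance, finite observation time, uniqueness, stability

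## 1. Introduction and statement of the results

The time domain enclosure method of Ikehata [I1, I2, I3] extracts information about an obstacle from a pulse that is emitted and recorded on one small ball. The information obtained there concerns the points of the obstacle nearest to the ball. We show that measurements of the same kind determine the whole obstacle and its surface admittance.

We choose units in which the permittivity and permeability of the background equal 1. Fix an open ball $B=B_\eta(p)\subset\mathbb R^3$. A pair $(D,\lambda)$ is called *admissible* if

- $D$ is a nonempty bounded open set with $C^\infty$ boundary;
- $\Omega=\mathbb R^3\setminus\overline D$ is connected and contains $\overline B$;
- $\lambda\in C^\infty(\partial D)$ is positive.

Let $\nu$ be the outward unit normal of $D$, and write $w_{\tan}=\nu\times(w\times\nu)$. Fix $f\in C[0,\infty)$ with $0\in\operatorname{supp}f$. For a nonzero vector $a$, let $u^a=(E^a,H^a)$ be the solution, equal to zero for $t\le0$, of

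$$\partial_tE-\nabla\times H=f(t)\chi_B(x)a,\qquad \partial_tH+\nabla\times E=0\quad\text{in }\Omega,\tag{1.1}$$

$$\nu\times H=\lambda E_{\tan}\quad\text{on }\partial D.\tag{1.2}$$

Objects belonging to a second pair $(\tilde D,\tilde\lambda)$ carry a tilde.

**Problem.** Do finitely many records $E^a|_{B\times(0,T)}$, with $T<\infty$, determine all of $D$ and all of $\lambda$? If so, is the determination stable?

We first recall what is known. In [I2], the records for two independent vectors $a_1,a_2$ give $\operatorname{dist}(D,B)$, provided that $\lambda>1$ everywhere or $\lambda<1$ everywhere. Under the same condition, [I3] gives formulae for the admittance and curvatures at the nearest points; see also the survey [I4]. For impedance obstacles, single-wave results are available for classes of polyhedra [DLZZ]. Convex acoustic obstacles are treated in [LL] using multi-frequency backscattering data from a surrounding surface.

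The closest global results concern the scalar wave equation. Isakov [Is] proved uniqueness from one measurement in finite time for the Neumann condition and for polygonal obstacles. For general shapes with general impedance conditions, his result uses data for all times. Vessella [V] proved finite-time logarithmic stability for the Dirichlet condition.

Losses on the surface cause a real difficulty. If two lossless obstacles give the same data, the gap between them is a closed cavity, and energy conservation forces the field there to vanish. Under (1.2), one wall of this cavity supplies energy. Moreover, a wave can meet such a wall without being reflected, as happens at the Brewster angle.

We write $(D_n,\lambda_n)\to(D,\lambda)$ if, for large $n$,
$$\partial D_n=\{x+h_n(x)\nu(x):x\in\partial D\},$$
where $h_n\to0$ and $\lambda_n(x+h_n\nu)\to\lambda$ in $C^\infty(\partial D)$. A set $\mathcal A$ of admissible pairs is a *bounded class* if every sequence in $\mathcal A$ has a subsequence converging to an admissible pair.

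By the Arzelà–Ascoli theorem, the usual a priori assumptions define such a class. Namely, the obstacles lie in a fixed ball, stay a fixed distance from $B$, and satisfy a uniform two-sided ball condition. In addition, for each $k\ge0$, the $k$-th covariant derivatives of the second fundamental form and of $\log\lambda$ are uniformly bounded.

Let $d(D,\lambda;\tilde D,\tilde\lambda)$ be the Hausdorff distance in $\mathbb R^4$ between the graph $\{(x,\lambda(x)):x\in\partial D\}$ and the graph of $\tilde\lambda$. Fix any two linearly independent vectors $a_1,a_2$. Our main result is the following.

**Theorem 1.1.** *Let $\mathcal A$ be a bounded class. There are $T<\infty$ and $C>0$, depending only on $\mathcal A,B,f,a_1,a_2$, with the following property. If $(D,\lambda),(\tilde D,\tilde\lambda)\in\mathcal A$ and*
$$\sum_{j=1}^2\|E^{a_j}-\tilde E^{a_j}\|_{L^2(B\times(0,T))}\le\varepsilon,\qquad 0<\varepsilon<1/2,$$
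*then*
$$d(D,\lambda;\tilde D,\tilde\lambda)\le\frac{C}{|\log\varepsilon|}.$$
*In particular, equality of the two records implies $D=\tilde D$ and $\lambda=\tilde\lambda$.*

No convexity, visibility or genericity is assumed, and $\lambda-1$ may vanish or change sign. For connected surfaces, uniqueness needs no a priori bound on the competing obstacle.

**Theorem 1.2.** *Let $(D,\lambda)$ be admissible with $\partial D$ connected. There is $T<\infty$, depending only on $(D,\lambda),B,f,a_1,a_2$, with the following property. If $(\tilde D,\tilde\lambda)$ is any admissible pair with connected boundary and $E^{a_j}=\tilde E^{a_j}$ on $B\times(0,T)$ for $j=1,2$, then $(\tilde D,\tilde\lambda)=(D,\lambda)$.*

Both proofs use the following result on one record. Put $\operatorname{Vis}(D)=\{x:[p,x]\subset\Omega\}$.

**Theorem 1.3.** *Let two admissible pairs satisfy $E^a=\tilde E^a$ on $B\times(0,T)$ for one $a\ne0$.*

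*(i) Let $T<\infty$ and $R=\eta+T/2$. Then*
$$\operatorname{Vis}(D)\cap B_R(p)=\operatorname{Vis}(\tilde D)\cap B_R(p).$$
*Suppose that $x\in\partial D\cap B_R(p)$, that $[p,x)\subset\Omega$, and that this segment meets $\partial D$ transversally. Then the obstacles and their admittances coincide near $x$.*

*(ii) If $T=\infty$, then $(D,\lambda)=(\tilde D,\tilde\lambda)$.*

**Remark 1.1.** The radius in (i) is optimal, by finite propagation speed. The times in Theorems 1.1 and 1.2 are obtained by compactness and are not explicit. We do not decide whether one direction suffices for hidden parts in finite time. We also assume more smoothness than [I3], and we give no reconstruction formula.

**Remark 1.2.** Part (ii) is an electromagnetic counterpart of the infinite-time result in [Is], with a different proof. Electrostatic limits are classical in low-frequency scattering [DK]. The elimination of an unknown impedance by means of two solutions appears in the elliptic problems studied in [B, PP, S]. The use of spherical harmonics in Section 5 follows John [J].

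The idea of the proof is as follows. An impulse leaves behind a static field, for which the obstacle acts as an uncharged perfect conductor, whatever $\lambda$ is. This field is reached only as $t\to\infty$. However, any finite number of its derivatives at a boundary point are reproduced *exactly* by an average of the wave over a finite time. The Wronskian of two static surface charges has only zeros of finite order, and this makes the boundary condition rigid.

Section 2 deduces Theorem 1.1 from Theorem 1.3(ii) and from this rigidity, which is stated as Theorem 2.1 and proved in Section 3. Section 4 proves Theorems 1.3 and 1.2. Section 5 contains the regularity and continuation estimates, and does not depend on Sections 3 and 4.

## 2. Proof of Theorem 1.1

Let $A(E,H)=(\nabla\times H,-\nabla\times E)$ act in $L^2(\Omega)^6$. Its domain consists of the pairs with square integrable curls for which $E_{\tan}\in L^2(\partial D)$ and (1.2) holds. Green's formula is valid on this domain by density of smooth fields [M, Chapter 3], and gives
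$$(Au,u)=-\int_{\partial D}\lambda|E_{\tan}|^2\,dS.\tag{2.1}$$
The Lax–Milgram theorem shows that $I-A$ is onto. Hence $A$ generates a contraction semigroup, and
$$u^a=f*v^a,\qquad v^a(t)=e^{tA}(\chi_Ba,0)\quad(t\ge0),$$
where $f$ and $v^a$ are extended by zero to $t<0$. We omit the superscript $a$ when it is fixed.

By a *test function* we mean a function $\rho\in C^\infty(\mathbb R)$ that vanishes for large $t$. We write $v_\rho=\int\rho(t)v(t)\,dt$, and similarly for $u$.

Let $\mathcal G$ consist of the test functions satisfying a bound $|\theta^{(k)}|\le C^{k+1}(k!)^2$ on each compact interval. This space is translation invariant and contains compactly supported mollifiers. Each of its elements is the derivative of another. We call $u_\theta$, with $\theta\in\mathcal G$, a *sample*. We have
$$u_\theta=v_\rho,\qquad \rho(s)=\int_0^\infty\theta(s+t)f(t)\,dt,$$
and, outside $\overline B$,
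$$E_{\theta'}=-\nabla\times H_\theta,\qquad H_{\theta'}=\nabla\times E_\theta.\tag{2.2}$$

**Lemma 2.1.** *For every test function $\rho$, the field $v_\rho$ is smooth on $\overline\Omega\setminus\overline B$ and satisfies (1.2) pointwise. For compact $K\subset\mathbb R^3\setminus\overline B$,*
$$\|v_\rho\|_{C^k(K\cap\overline\Omega)}\le C_{k,K}\sum_{j\le k+2}\int_0^\infty|\rho^{(j)}|\,dt.\tag{2.3}$$
*If $(D_n,\lambda_n)\to(D_*,\lambda_*)$, the constants are independent of $n$, and $u_{n,\theta}\to u_{*,\theta}$ weakly in $L^2(B)$. Moreover, these samples have extensions that converge in $C^\infty$ on a fixed neighbourhood of $\partial D_*$.*

The proof is given in Section 5. We always regard samples as smoothly extended a little way into the obstacle.

Next we write (1.2) in coordinates. Near $x_0\in\partial D$, choose Cartesian coordinates $(y,x_3)$, with origin $x_0$ and $y$ in a disc $Q$, in which $D=\{x_3<\varphi(y)\}$. The pair is described there by
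$$P(y)=\bigl(\varphi,\ \partial_1\varphi,\ \partial_2\varphi,\ 1/\lambda(y,\varphi(y))\bigr)\in\mathbb R^4.$$
For an independent variable $P=(P_0,P_1,P_2,P_3)$, put
$$\tau_i=e_i+P_ie_3,\qquad \nu=\frac{(-P_1,-P_2,1)}{\sqrt{1+P_1^2+P_2^2}}.$$
For a smooth field $V=(E,H)$, define
$$F_i[V](y,P)=\bigl\{E(y,P_0)-P_3\,\nu\times H(y,P_0)\bigr\}\cdot\tau_i,\qquad i=1,2.$$
Then (1.2) says that $F_i[V](y,P(y))=0$ for $i=1,2$.

A *frame* is a choice of four samples $V_1,\dots,V_4$, each of $u^{a_1}$ or $u^{a_2}$, and of four indices $i_1,\dots,i_4\in\{1,2\}$. For a frame, set
$$\mathbf F=\bigl(F_{i_k}[V_k]\bigr)_{k=1}^4,\qquad \Lambda(y)=\det\partial_P\mathbf F(y,P(y)).$$
A smooth function is *flat* at a point if its Taylor series there is zero.

**Theorem 2.1.** *For every admissible pair and every $x_0\in\partial D$, there is a frame for which $\Lambda$ is not flat at $y=0$.*

The next lemma turns this into an inequality.

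**Lemma 2.2.** *Let $\mathbf F,P,\tilde P$ be smooth, with $\mathbf F(y,P(y))=0$ on $Q$. Put*
$$M(y)=\int_0^1\partial_P\mathbf F\bigl(y,P+s(\tilde P-P)\bigr)\,ds,\qquad \Lambda_1=\det M.$$
*Assume that $|\partial^\alpha\Lambda_1|\ge c_0>0$ on $Q$ for some $\alpha$ with $|\alpha|=m$. Then there are $c,C>0$, depending only on $c_0,m,Q$ and the $C^{m+2}$ norms of $\mathbf F,P,\tilde P$, such that the following holds. If $y_1$ lies in the concentric half disc and $q=|\tilde P(y_1)-P(y_1)|\le c$, then*
$$q^{m+1}\le C\max_{|y-y_1|\le cq}|\mathbf F(y,\tilde P(y))|,$$
*and $|\tilde P-P|\le2q$ on the disc $|y-y_1|\le cq$.*

*Proof.* We have $\mathbf F(y,\tilde P)=M(y)(\tilde P-P)$. Cramer's rule gives
$$|\Lambda_1|\,|\tilde P-P|\le C|\mathbf F(y,\tilde P)|.$$
For small $c$, we have $q/2\le|\tilde P-P|\le2q$ on the disc of radius $r=cq$ about $y_1$. All norms on polynomials of degree at most $m$ are equivalent. Taylor's formula therefore shows that the maximum of $|\Lambda_1|$ on this disc is at least $c'r^m-Cr^{m+1}$. This is at least $c'r^m/2$ when $c$ is small. $\Box$

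The right-hand side in Lemma 2.2 is controlled by the data through the following lemma, proved in Section 5.

**Lemma 2.3.** *Suppose that $(D_n,\lambda_n)$ and $(\tilde D_n,\tilde\lambda_n)$ converge to the same admissible pair, and let $d_n$ be their distance. Fix $a$ and $\theta\in\mathcal G$. There is $T_1<\infty$ such that*
$$\|E_n-\tilde E_n\|_{L^2(B\times(0,T_1))}\le\varepsilon_n,\qquad0<\varepsilon_n<1/2,$$
*implies, for every $k$ and all large $n$,*
$$|u_{n,\theta}-\tilde u_{n,\theta}|\le C_k\bigl(|\log\varepsilon_n|^{-k}+d_n^k\bigr)\quad\text{on }\partial\tilde D_n.$$

We now prove Theorem 1.1. Suppose that it fails with $T=C=n$ for every $n$. Then there are pairs $(D_n,\lambda_n)$ and $(\tilde D_n,\tilde\lambda_n)$ in $\mathcal A$ whose records on $(0,n)$ differ by at most $\varepsilon_n$, while
$$d_n>\frac{n}{|\log\varepsilon_n|}.\tag{2.4}$$
Pass to a subsequence along which both sequences converge. Since $d_n$ is bounded, $\varepsilon_n\to0$. By Lemma 2.1, the two limits have the same records for all times. By Theorem 1.3(ii), they are the same pair $(D_*,\lambda_*)$.

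Apply Theorem 2.1 at each point of $\partial D_*$, and shrink the disc so that some derivative $\partial^\alpha\Lambda$ is bounded away from zero on it. Finitely many of the corresponding open half-disc patches cover $\partial D_*$. For large $n$, the patches over the same half discs cover $\partial D_n$ and $\partial\tilde D_n$. Let $m$ be the largest order $|\alpha|$ that occurs.

In each chart, form $\mathbf F_n$ from the fields of $(D_n,\lambda_n)$, using the same test functions and indices as for the limit. Form $\Lambda_{1,n}$ from $\mathbf F_n,P_n,\tilde P_n$. By Lemma 2.1, $\Lambda_{1,n}\to\Lambda$ in $C^\infty$. Thus Lemma 2.2 applies for large $n$, with constants independent of $n$.

Let $q_n$ be the maximum of $|\tilde P_n-P_n|$ over all the closed half discs. Then $q_n\to0$ and $d_n\le Cq_n$. Since $\tilde u_{n,\theta}$ satisfies its own boundary condition,
$$F_i[u_{n,\theta}](y,\tilde P_n)=F_i[u_{n,\theta}-\tilde u_{n,\theta}](y,\tilde P_n).$$
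Lemmas 2.2 and 2.3, with $k=m+2$, now give
$$q_n^{m+1}\le C\bigl(|\log\varepsilon_n|^{-m-2}+q_n^{m+2}\bigr).$$
For large $n$ the last term is absorbed on the left. Hence $d_n\le C/|\log\varepsilon_n|$, contrary to (2.4). This proves Theorem 1.1.

## 3. Proof of Theorem 2.1

We use Titchmarsh's theorem in the following form [H, Section 4.3]. If $\kappa_1,\kappa_2$ are nonzero distributions on $\mathbb R$ with supports bounded below, then
$$\inf\operatorname{supp}(\kappa_1*\kappa_2)=\inf\operatorname{supp}\kappa_1+\inf\operatorname{supp}\kappa_2.$$
In particular, their convolution is nonzero.

Put
$$\mathcal H=\{\phi\in L^6(\mathbb R^3):\nabla\phi\in L^2(\mathbb R^3)^3,\ \nabla\phi=0\text{ in }D\}.$$
Define $\psi^a\in\mathcal H$ by
$$\int_\Omega\nabla\psi^a\cdot\nabla\phi\,dx=\int_Ba\cdot\nabla\phi\,dx\qquad(\phi\in\mathcal H).\tag{3.1}$$
This function is linear in $a$ and independent of $\lambda$. It is harmonic in $\Omega\setminus\overline B$, smooth up to $\partial D$, constant on each component of $\overline D$, and tends to zero at infinity.

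**Lemma 3.1.** *Let $\rho\in C_0^\infty(0,1)$ have integral 1, and put $\rho_S(t)=S^{-1}\rho(t/S)$. As $S\to\infty$,*
$$v^a_{\rho_S}\longrightarrow(\nabla\psi^a,0)$$
*in $L^2(\Omega)$, and in $C^\infty$ on compact subsets of $\overline\Omega\setminus\overline B$.*

*Proof.* Let $(E,H)\in\ker A$. By (2.1) and (1.2), both tangential traces vanish. The zero extensions of $E$ and $H$ are therefore curl-free in $\mathbb R^3$, so they are gradients of elements of $\mathcal H$. Conversely, all such pairs belong to $\ker A$. Thus the orthogonal projection of $(\chi_Ba,0)$ onto $\ker A$ is $(\nabla\psi^a,0)$.

The generator of a contraction semigroup on a Hilbert space satisfies $\ker A=\ker A^*$. Hence $(\ker A)^\perp$ is the closure of the range of $A$. The averages $\int\rho_S(t)e^{tA}dt$ are uniformly bounded and fix $\ker A$. On each element of the range they are $O(1/S)$, by integration by parts. This proves convergence in $L^2$. The bounds (2.3) are uniform for $S\ge1$, so the convergence is also in $C^\infty$. $\Box$

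In the coordinates at $x_0$, put
$$\sigma^a(y)=\partial_3\psi^a(y,\varphi(y)).$$
On the boundary, $\nabla\psi^a=\sigma^a\,(-\nabla\varphi,1)$. Thus $\sigma^a$ is the induced surface charge, up to a smooth nonvanishing factor.

**Lemma 3.2.** *If $a\ne0$, then $\psi^a$ is not constant on any nonempty open subset of $\Omega\setminus\overline B$, and $\sigma^a$ is not flat at $0$.*

*Proof.* If the first assertion fails, then $\psi^a=0$ in the connected set $\Omega\setminus\overline B$. Hence $\psi^a|_B\in H_0^1(B)$. In (3.1), take $\phi\in C_0^\infty(\Omega)$ equal to $a\cdot x$ near $\overline B$. The left side is $\int_B\nabla\psi^a\cdot a\,dx=0$, while the right side is $|a|^2|B|$. This is a contradiction.

Suppose that $\sigma^a$ is flat at $0$. Then both Cauchy data of $\psi^a-\psi^a(x_0)$ are flat at $x_0$. By the Laplace equation, all derivatives of this function vanish at $x_0$.

Its odd reflection in boundary normal coordinates solves a divergence-form elliptic equation with Lipschitz coefficients. A solution of such an equation that vanishes to infinite order at an interior point vanishes near that point [GL]. This contradicts the first assertion. $\Box$

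The next lemma brings the static field back to finite time.

**Lemma 3.3.** *For every $m$, there is $\theta\in\mathcal G$ such that $u^a_\theta$ and $(\nabla\psi^a,0)$ have the same derivatives of order at most $m$ at $x_0$.*

*Proof.* The $m$-jets of samples at $x_0$ form a linear subspace of a finite-dimensional space. It suffices to show that every linear functional $L$ annihilating this subspace also annihilates the jet of $(\nabla\psi^a,0)$.

By (2.3), $\kappa(\rho)=L(v^a_\rho)$ defines a distribution supported in $[0,\infty)$. For $\theta\in\mathcal G$,
$$(f*\kappa)(\theta)=L(u^a_\theta)=0.$$
Thus $f*\kappa=0$, and Titchmarsh's theorem gives $\kappa=0$. Now take $\rho=\rho_S$ and apply Lemma 3.1. $\Box$

**Lemma 3.4.** *If $a\ne0$, there is $\theta\in\mathcal G$ such that $(E^a_\theta)_{\tan}$, as a function on $\partial D$, is not flat at $x_0$.*

*Proof.* By (2.2) and (1.2),
$$\nu\cdot E_{\theta'}=-\nu\cdot\nabla\times H_\theta=\operatorname{div}_{\partial D}\bigl(\lambda(E_\theta)_{\tan}\bigr).$$
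Every element of $\mathcal G$ has the form $\theta'$. If the assertion failed, the normal component of every electric sample would therefore be flat at $x_0$. By Lemma 3.3, $\sigma^a$ would be flat at $0$, contrary to Lemma 3.2. $\Box$

We can now prove Theorem 2.1. Write $\sigma_j=\sigma^{a_j}$. We first claim that
$$w=\sigma_1\nabla\sigma_2-\sigma_2\nabla\sigma_1$$
is not flat at $0$.

Suppose that it is. For $c\in\mathbb R$, the function $\sigma_2-c\sigma_1=\sigma^{a_2-ca_1}$ is not flat, by Lemma 3.2. Let $\pi_c$ be the lowest nonzero homogeneous term of its Taylor series, and let $\pi$ be that of $\sigma_1$. Replacing $\sigma_2$ by $\sigma_2-c\sigma_1$ does not change $w$. Hence
$$\pi\nabla\pi_c-\pi_c\nabla\pi=0.$$
It follows that $\pi_c$ is a nonzero constant multiple of $\pi$, for every $c$. Write $\pi_0=c'\pi$. Then $\pi_{c'}$ has higher degree than $\pi$, a contradiction. So some component $w_i$ is not flat.

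For a static field $V=(\nabla\psi^a,0)$, we have
$$F_k[V](y,P)=\partial_k\psi^a(y,P_0)+P_k\,\partial_3\psi^a(y,P_0).$$
At $P=P(y)$, its gradient in $P$ is
$$\bigl(\partial_k\sigma^a,\ \sigma^a\delta_{k1},\ \sigma^a\delta_{k2},\ 0\bigr).$$
For a sample, (1.2) gives
$$\partial_{P_3}F_l[u_\theta]=-\lambda E_\theta\cdot\tau_l.$$
By Lemma 3.4, choose $\theta$ and $l$ so that $b=-\lambda E^{a_1}_\theta\cdot\tau_l$ is not flat.

Take both components $F_1,F_2$ for the first static field, the component $F_i$ for the second, and $F_l$ for this sample. The resulting determinant is
$$\det\begin{pmatrix}
\partial_1\sigma_1&\sigma_1&0&0\\
\partial_2\sigma_1&0&\sigma_1&0\\
\partial_i\sigma_2&\sigma_2\delta_{i1}&\sigma_2\delta_{i2}&0\\
*&*&*&b
\end{pmatrix}=b\,\sigma_1w_i.$$
A product of non-flat functions is non-flat. Hence some derivative of this determinant, of order $m$ say, is nonzero at $0$.

That derivative depends only on the $(m+1)$-jets of the fields at $x_0$. By Lemma 3.3, we may replace the two static fields by samples with the same jets. This gives the required frame and proves Theorem 2.1.

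## 4. Proofs of Theorems 1.3 and 1.2

We use the Holmgren–John theorem [H, Section 8.6]. Suppose that a distribution solves the wave equation in $G\times(-\infty,T)$, where $G$ is open, and vanishes on $O\times(-\infty,T)$ for some open $O\subset G$. If a path of length $\ell$ in $G$ joins $O$ to $x$, then the distribution vanishes near $(x,t)$ for $t<T-\ell$.

The difference $u-\tilde u$ solves the homogeneous Maxwell system in $\Omega\cap\tilde\Omega$ and is zero for $t<0$. It is therefore divergence-free and solves the wave equation. Also, equality of the electric records implies equality of the magnetic ones. So the theorem applies to $u-\tilde u$ with $O=B$.

*Proof of Theorem 1.3(i).* Let $u^{\rm fr}$ be the field without an obstacle. It is given by
$$E=\partial_t^2\Pi-\nabla(\nabla\cdot\Pi),\qquad H=-\partial_t\nabla\times\Pi,$$
where $\Pi$ is the causal solution of $(\partial_t^2-\Delta)\Pi=\chi_Ba\int_0^tf$. Write $r=|x-p|$ and $\omega=(x-p)/r$. For $r>\eta$, radial symmetry gives $\Pi=\gamma(t-r)a/r$.

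Here $\gamma$ is the convolution of $f$ with a function that vanishes on $(-\infty,-\eta)$ and is positive on $(-\eta,\infty)$. By Titchmarsh's theorem, $\inf\operatorname{supp}\gamma=-\eta$. Differentiation gives
$$\begin{aligned}
E^{\rm fr}&=\frac{\gamma''}{r}\bigl(a-(a\cdot\omega)\omega\bigr)+\Bigl(\frac{\gamma'}{r^2}+\frac{\gamma}{r^3}\Bigr)\beta,\\
H^{\rm fr}&=\Bigl(\frac{\gamma''}{r}+\frac{\gamma'}{r^2}\Bigr)\omega\times a,
\end{aligned}\tag{4.1}$$
where $\beta=a-3(a\cdot\omega)\omega\ne0$. The distributions $\gamma,\gamma',\gamma''$ are linearly independent on $(-\infty,-\eta+\delta)$ for every $\delta>0$. Otherwise, uniqueness for ordinary differential equations would give $\gamma=0$ there.

If $x\in\operatorname{Vis}(D)$ and $r>\eta$, then for some $\delta>0$,
$$u=u^{\rm fr}\quad\text{near }x\text{ for }t<r-\eta+\delta.\tag{4.2}$$
To see this, take $\chi\in C_0^\infty(\Omega)$ equal to 1 near $\overline B\cup[p,x]$. By finite propagation, the source of $\chi u-u^{\rm fr}$ is supported where $x'\in\operatorname{supp}\nabla\chi$ and $t\ge|x'-p|-\eta$. On $\operatorname{supp}\nabla\chi$, the minimum of $|x'-p|+|x'-x|$ exceeds $r$. Finite propagation in free space gives (4.2).

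Suppose that some point of $\operatorname{Vis}(D)\cap B_R(p)$ is not in $\operatorname{Vis}(\tilde D)$. The open set $\operatorname{Vis}(D)\cap B_R(p)$ is star-shaped about $p$, so it meets $\tilde D$. Choose a point of this intersection off the line $p+\mathbb Ra$. Let $x$ be the first point of $\partial\tilde D$ on the segment from $p$ to it.

The Holmgren–John theorem gives $u_\theta(x)=\tilde u_\theta(x)$ whenever $\theta$ is supported in $t<T-(r-\eta)$. Since $T>2(r-\eta)$, it follows from (4.2) that $u^{\rm fr}$ satisfies the boundary condition of $\tilde D$ at $x$ until slightly after the time $r-\eta$.

Compare the coefficients of $\gamma$ and $\gamma'$ in this condition, using (4.1). We obtain
$$\tilde\nu\times\beta=0,\qquad \tilde\nu\times(\omega\times a)=0.$$
But $\beta$ and $\omega\times a$ are nonzero and orthogonal. This contradiction, and the same argument with the pairs interchanged, prove equality of the visible sets in $B_R(p)$.

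Now let $x$ be a transversally visible point as in the statement. Nearby points of $\partial D$ are also transversally visible. By what we have proved, they belong to $\partial\tilde D$. Thus the obstacles coincide near $x$. The Holmgren–John theorem gives
$$(\lambda-\tilde\lambda)E_{\tan}=0$$
on $\partial D$ near $x$, for $t<r-\eta+\delta$ and some $\delta>0$.

If $\lambda(x)\ne\tilde\lambda(x)$, both tangential traces of $u$ vanish there. The zero extension of $u$ into $D$ then solves the homogeneous Maxwell system near $x$ for these times. By the Holmgren–John theorem, $u$ vanishes for $t<r-\eta+\delta/2$ at points of $[p,x)$ close to $x$. This contradicts (4.1) and (4.2). Hence $\lambda(x)=\tilde\lambda(x)$, and the same argument applies at nearby points. $\Box$

*Proof of Theorem 1.3(ii).* Let $G$ be the component of $\Omega\cap\tilde\Omega$ containing $\overline B$. The Holmgren–John theorem gives $u=\tilde u$ in $G$ for all times. Titchmarsh's theorem gives $v=\tilde v$ there. By Lemma 3.1, $\psi-\tilde\psi$ is constant on $G$. Since $\partial G\subset\partial D\cup\partial\tilde D$, the function $\psi$ takes only finitely many values on $\partial D\cup\partial G$.

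Suppose that $U=\Omega\setminus\overline G$ is nonempty. By Lemma 3.2 and Sard's theorem, $\psi|_U$ attains a regular value $c\ne0$ different from all these boundary values. The level set $\{\psi=c\}\cap U$ stays away from $\partial U$ and from infinity. It is therefore a compact smooth surface.

Let $\Sigma$ be one of its components. The normal derivative of $\psi$ has one strict sign on $\Sigma$, so the flux of $\nabla\psi$ through $\Sigma$ is nonzero.

On the other hand, $\Sigma$ bounds a bounded region. Smooth the characteristic function of that region within a thin neighbourhood of $\Sigma$. The result $\phi$ belongs to $\mathcal H$ and has zero gradient on $B$. Equation (3.1) then says that the flux is zero, a contradiction.

Hence $\Omega\subset\overline G\subset\overline{\tilde\Omega}$. By symmetry, $D=\tilde D$. Finally, $(\lambda-\tilde\lambda)(E_\theta)_{\tan}=0$ for all $\theta\in\mathcal G$. Lemma 3.4 gives $\lambda=\tilde\lambda$. $\Box$

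*Proof of Theorem 1.2.* By Theorem 2.1, we can cover $\partial D$ by finitely many charts, each with a frame whose determinant is nowhere flat in the chart. Let all test functions in these frames be supported in $t<T_0$. Put $\ell_0=\operatorname{dist}(D,B)$, let $\ell_1$ be the intrinsic diameter of $\partial D$, and set
$$T=\max(T_0,\ell_0)+\ell_0+\ell_1+2.$$

Let $\mathcal C\subset\partial D$ be the relatively open set of points near which the two obstacles and their admittances coincide. By Theorem 1.3(i), it contains a point $x_1$ nearest to $p$.

Suppose that $\mathcal C\ne\partial D$. Follow a shortest path in $\partial D$ from $x_1$ to a point outside $\mathcal C$. Let $x_0$ be the first point outside $\mathcal C$ on this path, and let $y_0$ be its coordinate in one of the charts.

By continuity, $x_0\in\partial\tilde D$ and the two outward normals agree there. So $\tilde D=\{x_3<\tilde\varphi(y)\}$ near $x_0$. The difference $\tilde P-P$ vanishes on an open set accumulating at $y_0$, and is therefore flat at $y_0$.

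Follow $[p,x_1)$ and then the chosen path, pushed slightly into $\Omega$. In this way every point near $x_0$ with $x_3>\max(\varphi,\tilde\varphi)$ can be reached from $B$, within $\Omega\cap\tilde\Omega$, by a path of length at most $\ell_0+\ell_1+1$. The Holmgren–John theorem gives $u_\theta=\tilde u_\theta$ at these points for all samples in the frame. Taylor's formula in $x_3$ then yields
$$|\mathbf F(y,\tilde P(y))|\le C_k|\tilde P(y)-P(y)|^k\qquad\text{for every }k.$$

Since $\tilde P-P$ is flat at $y_0$, the functions $\Lambda_1$ and $\Lambda$ have the same nonzero Taylor series there. Lemma 2.2 thus applies on a small disc about $y_0$. With $k=m+2$, it gives
$$q^{m+1}\le Cq^{m+2},\qquad q=|\tilde P(y)-P(y)|,$$
for all $y$ near $y_0$. As $q$ is small, $q=0$. Hence $x_0\in\mathcal C$, a contradiction.

It follows that $\partial D$ is open and closed in $\partial\tilde D$, with the same admittance. Since $\partial\tilde D$ is connected, the two pairs coincide. $\Box$

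## 5. Proofs of Lemmas 2.1 and 2.3

*Proof of Lemma 2.1.* Put $g=(\chi_Ba,0)$. The field $v_\rho$ belongs to the domain of $A$, and
$$\|v_\rho\|_{L^2}\le\|\rho\|_{L^1(0,\infty)}\|g\|_{L^2},\qquad Av_\rho=-v_{\rho'}-\rho(0)g.$$
Both of its components are divergence-free outside $\overline B$. Interior regularity follows by induction from these identities.

Suppose that $H^k$ bounds near $\partial D$ are known for all $\rho$, and write $v_\rho=(E,H)$. The curls of $E$ and $H$ are then in $H^k$ and are divergence-free. Their normal traces lie in $H^{k-1/2}(\partial D)$, also when $k=0$. By (1.2),
$$\operatorname{div}_{\partial D}(\lambda E_{\tan})=-\nu\cdot\nabla\times H,\qquad
\operatorname{div}_{\partial D}(\nu\times E_{\tan})=-\nu\cdot\nabla\times E.$$
This is a first-order elliptic system for $E_{\tan}$ on a closed surface. Together with the $H^{-1/2}$ trace bound, it controls $E_{\tan}$, and hence $H_{\tan}$, in $H^{k+1/2}(\partial D)$.

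Now apply the div–curl regularity theorem [ABDG, Section 2] to cutoffs of $E$ and $H$. On a smooth bounded domain, it gives
$$\|w\|_{H^{k+1}}\le C\bigl(\|w\|_{L^2}+\|\nabla\times w\|_{H^k}+\|\nabla\cdot w\|_{H^k}+\|\nu\times w\|_{H^{k+1/2}(\text{boundary})}\bigr).$$
This completes the induction. Sobolev embedding gives (2.3).

For a convergent sequence of pairs, choose diffeomorphisms $\Phi_n\to\mathrm{id}$ in $C^\infty$ that map $D_*$ onto $D_n$ and equal the identity outside a small neighbourhood of $\partial D_*$. After pullback, the coefficients in the preceding elliptic estimates converge smoothly. The constants are therefore uniform.

Extend $u_n$ by zero into $D_n$, and let $u$ be a weak subsequential limit on bounded time intervals. It solves (1.1) in $\Omega_*$ and is zero for $t<0$. By the uniform bounds, $u_{n,\theta}\circ\Phi_n\to u_\theta$ in $C^\infty$ up to $\partial D_*$. Hence $u_\theta$ satisfies the limiting boundary condition.

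Time mollifications of $u-u_*$ are thus strong solutions of the homogeneous problem with zero past. They vanish by (2.1), so $u=u_*$ and the whole sequence converges. To obtain the extensions, apply a fixed $C^\infty$ extension operator to $u_{n,\theta}\circ\Phi_n$ and compose with $\Phi_n^{-1}$. $\Box$

*Proof of Lemma 2.3.* We begin with an estimate on concentric balls. Let $W$ be a smooth solution of the wave equation on $\overline{B_R}\times[-S,S]$, where $0<r<R<S$. Let $\Pi_N$ be the projection onto spherical harmonics of degree at most $N$, where $N\ge1$. Then
$$\|\Pi_NW\|_{L^2(B_R\times(R-S,S-R))}\le e^{CN}\|W\|_{H^1(B_r\times(-S,S))}.\tag{5.1}$$

Indeed, let $Y$ be a coefficient of degree $\ell$, multiplied by the radius $\varrho$. It satisfies
$$Y_{\varrho\varrho}=Y_{tt}+\ell(\ell+1)\varrho^{-2}Y.$$
Set
$$e(\varrho)=\int_{|t|<S-\varrho}\bigl(Y_\varrho^2+Y_t^2+(\ell+1)^2Y^2\bigr)\,dt.$$
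On differentiating, the endpoint terms are nonpositive, so $e'\le C(\ell+1)e$ for $\varrho\ge r/2$. Apply Gronwall's inequality, average the initial radius over $(r/2,r)$, and sum over $\ell\le N$. This gives (5.1).

Let $(D_*,\lambda_*)$ be the common limit, and define
$$W(x,t)=\int\theta(s-t)(E_n-\tilde E_n)(x,s)\,ds.$$
This field solves the wave equation in $\Omega_n\cap\tilde\Omega_n$. Let $S$ be a number to be fixed below, and choose $T_1$ so that $\theta(s-t)=0$ for $s\ge T_1$ and $|t|\le S$. Uniformly in $n$,
$$\|W\|_{L^2(B\times(-S,S))}\le C\varepsilon_n,\qquad
\|\partial_t^kW(t)\|_{L^2(\Omega_n\cap\tilde\Omega_n)}\le C^{k+1}(k!)^2\quad(|t|\le S).\tag{5.2}$$
By interior elliptic regularity, all derivatives of $W$ are uniformly bounded on compact subsets of $\Omega_*$, for $|t|\le S$ and large $n$.

*Step 1: propagation in the interior.* Fix concentric balls $B_R\subset B_{R'}$, with $R<R'$ and $\overline{B_{R'}}\subset\Omega_*$. Put $Z=(I-\Pi_N)W$. For a radial cutoff $\chi$ supported in $B_{R'}$,
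$$\frac{N^2}{R'^2}\int|\chi Z|^2\le\int|\nabla(\chi Z)|^2
=\int|\nabla\chi|^2|Z|^2-\int\chi^2Z\cdot\partial_t^2Z.$$
Consequently,
$$N\|Z\|_{L^2(B_\varrho)}\le C\bigl(\delta^{-1}\|Z\|_{L^2(B_{\varrho+\delta})}+\delta\|\partial_t^2Z\|_{L^2(B_{\varrho+\delta})}\bigr).$$
The same inequality holds for the time derivatives of $Z$. Iterate it $k$ times with $\delta=(R'-R)/k$, and use (5.2). The result is
$$\|Z(t)\|_{L^2(B_R)}\le C(Ck^3/N)^k.$$
Taking $k$ to be a small multiple of $N^{1/3}$ bounds this by $Ce^{-cN^{1/3}}$.

Suppose that the $L^2$ norm of $W$ is at most $\delta_0<1/2$ on a cylinder over a smaller concentric ball $B_r$. By interpolation, its $H^1$ norm there is at most $C\delta_0^{1/2}$. Use (5.1) with $N$ a small multiple of $|\log\delta_0|$. We find that the $L^2$ norm over $B_R$, on a time interval shortened by $R$ at each end, is at most
$$C\exp\bigl(-c|\log\delta_0|^{1/3}\bigr).$$

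Any compact $K\subset\Omega_*$ can be covered by finitely many chains of such balls starting from $B$. If $S$ is large enough, depending only on these chains, we obtain
$$\|W\|_{L^2(K\times(-2,2))}\le C\exp\bigl(-c|\log\varepsilon_n|^\kappa\bigr)\tag{5.3}$$
for some $\kappa>0$.

*Step 2: approach to the boundary.* Fix $0<R<1$ so small that, for large $n$, the surfaces $\partial D_n$ have exterior tangent balls of radius $2R$ that stay a fixed distance from $\overline B$. Apply Step 1 to
$$K=\{x:R/4\le\operatorname{dist}(x,D_*)\le2R\}.$$
This fixes $S$ and $T_1$.

For $x\in\partial D_n$, let $B'$ be the ball of radius $R$ centred at $x+(R+2d_n)\nu_n(x)$. For large $n$, it lies in $\Omega_n\cap\tilde\Omega_n$, and its concentric half ball lies in $K$.

By Lemma 2.1, $W$ is uniformly bounded in every $C^k(\overline{B'}\times[-2,2])$. Applying powers of the spherical Laplacian therefore bounds $(I-\Pi_N)W$ in $L^2$ by $C_kN^{-k}$, for every $k$. Combine this with (5.1) and (5.3), taking $N$ to be a small multiple of $|\log\varepsilon_n|^\kappa$. We obtain
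$$\|W\|_{L^2(B'\times(-1,1))}\le C_k|\log\varepsilon_n|^{-k}\qquad\text{for every }k.$$

By interpolation, the same bounds hold on $\overline{B'}$ for each derivative of
$$W(\cdot,0)=E_{n,\theta}-\tilde E_{n,\theta}.$$
Repeat the argument with the primitive of $\theta$ in $\mathcal G$. By (2.2), the bounds then hold for the magnetic samples too.

Every point of $\partial\tilde D_n$ is within $3d_n$ of one of the balls $B'$. Taylor's formula for the uniformly smooth extended samples now gives
$$|u_{n,\theta}-\tilde u_{n,\theta}|\le C_k\bigl(|\log\varepsilon_n|^{-k}+d_n^k\bigr)\quad\text{on }\partial\tilde D_n.$$
This proves Lemma 2.3. $\Box$
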